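\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\Box$\medskip}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ee}{{\rm e}}
\newcommand{\SP}{\rightsquigarrow}
\newcommand{\LSP}{\mathcal{LSP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\apsp}{\mbox{\tt apsp}}
\newcommand{\examine}{\mbox{\tt examine}}

\begin{document}

\title{A short proof that all-pairs shortest paths take $O(n^2)$ time\\ with high probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Peres, Sotnikov, Sudakov and Zwick proved that all shortest paths in a complete directed graph on $n$ vertices, with independent edge weights uniform on $[0,1]$, can be found in $O(n^2)$ time, both in expectation and with high probability. We give a short, self-contained proof, for the same algorithm. The running time is governed by the number of \emph{locally shortest paths}. We bound this number, in every instance, by the squared degrees of the shortest path trees, and then treat one tree at a time. The argument shows that there are fewer than $12n^2$ locally shortest paths except with probability $\exp(-\Omega(n^{1/3}))$, which also confirms a conjecture of Peres et al.
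\end{abstract}

\section{Introduction}\label{S-intro}

In the \emph{All-Pairs Shortest Paths} (APSP) problem we are given a directed graph with positive edge weights, and must report all distances, together with tables from which the shortest paths can be read off. On a complete graph with $n$ vertices, $n$ runs of Dijkstra's algorithm \cite{Di59} take $O(n^3)$ time.

Random instances are much easier. The basic model is the complete directed graph $K_n$ with independent weights uniform on $[0,1]$. Spira \cite{Spira73} achieved an expected time of $O(n^2\log^2 n)$. Hassin and Zemel \cite{HaZe85}, Frieze and Grimmett \cite{FrGr85} and Moffat and Takaoka \cite{MoTa87} achieved $O(n^2\log n)$, and Frieze and McDiarmid \cite{FrMc97} asked whether this could be beaten.

Peres, Sotnikov, Sudakov and Zwick \cite{PSSZ} obtained the optimal bound $O(n^2)$, in expectation and with high probability. They use a static form of an algorithm of Demetrescu and Italiano \cite{DeIt04,DeIt06}, and their main task is to count the \emph{locally shortest paths} (LSPs) that it examines. For the expectation they rely on Janson's estimate \cite{Janson99} for the variance of a distance. For the high probability bound they prove tail estimates for distances and for sizes of balls, separate long LSPs from short ones, and apply the Efron--Stein inequality. The distance estimates are derived for exponential weights and then transferred to uniform ones. The outcome is that the number of LSPs is $O(n^2)$ with probability $1-O(n^{-1/26})$. They conjecture that $1/26$ can be replaced by any constant.

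Wilson and Zwick \cite{WiZw15} found a second route to the $O(n^2)$ bound. They sort the adjacency lists and run from every vertex a new single-source algorithm, which scans edges both forward and backward and coordinates two priority queues. Their analysis counts the so-called pertinent edges, again first for exponential weights. It yields a much smaller failure probability for the running time than either \cite{PSSZ} or the present paper.

The shape of a single shortest path tree is well understood. With exponential weights it is a \emph{random recursive tree}, in which each new vertex picks its parent uniformly among the earlier ones. This is seen by exposing the vertices in order of distance, as in Davis and Prieditis \cite{DaPr93} and Janson \cite{Janson99}. Bhamidi et al.\ \cite{BGHK15} studied the degrees in shortest path trees for other weight distributions. The sum of the squared degrees of a random recursive tree, its Zagreb index, was analyzed with martingales by Feng and Hu \cite{FeHu11}.

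We show that this single-tree picture is all that the theorem of \cite{PSSZ} requires. An LSP consists of a shortest path, one edge in front and one edge behind. The number of choices at each end is the number of children of a vertex in a shortest path tree. So the inequality $xy\le(x^2+y^2)/2$ bounds the number of LSPs by sums of squared degrees, each sum involving only one tree. The dependence between different trees then plays no role. Such a sum is $O(n)$ because the parent of a new vertex is nearly uniform, and so has on average fewer than two children when it is chosen.

This one argument gives both the expectation and the high probability bound. It works directly with uniform weights, and the only probabilistic inequalities it uses are Markov's and the union bound. We obtain a running time of $O(n^2)$ in expectation and with probability $1-O(n^{-1/3})$ (Theorem~\ref{T-main}), as well as the conjectured tail bound for LSPs (Theorem~\ref{T-LSP}).

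Our contribution is the reduction to squared degrees, which we have not seen elsewhere, and the resulting analysis. (The inequality $xy\le(x^2+y^2)/2$ also occurs in \cite{PSSZ}, applied there to differences of distances.) The algorithm and its priority queue are taken from \cite{DeIt04,DeIt06,PSSZ}. We include their correctness proofs, so that the only result used without proof is the running time of Fibonacci heaps.

Section~\ref{S-alg} describes the algorithm. Section~\ref{S-dist} contains two lemmas on randomly weighted graphs, and Section~\ref{S-LSP} uses them to count LSPs. Section~\ref{S-heap} supplies the priority queue and completes the proof. Section~\ref{S-concl} contains some final remarks.

\section{The algorithm}\label{S-alg}

Let $V$ be the vertex set of $K_n$, where $n\ge 8$. We write $W(u,v)$ for the weight of the edge $u\to v$, $D(u,v)$ for the distance from $u$ to $v$, and $\delta$ for the smallest edge weight. With probability $1$, all weights lie in $(0,1)$, and distinct simple paths with a common first or last vertex have distinct lengths. We assume this throughout, and denote the unique shortest path from $u$ to $v$ by $u\SP v$. It is empty if $u=v$. As in \cite{PSSZ}, arithmetic on reals, including rounding down, takes unit time.

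\begin{definition}[Locally shortest paths \cite{DeIt04}]
For $b,c\in V$, possibly equal, let
\begin{align*}
L(b,c)&=\{a\in V \mid a\to b\SP c \text{ is a shortest path}\},\\
R(b,c)&=\{d\in V \mid b\SP c\to d \text{ is a shortest path}\}.
\end{align*}
A \emph{locally shortest path} is a single edge, or a path $a\to b\SP c\to d$ with $a\in L(b,c)$ and $d\in R(b,c)$. (We allow $a=d$.) The set of all these paths is denoted by $\LSP$.
\end{definition}

For each pair $u\ne v$, algorithm \apsp\ records the best path from $u$ to $v$ seen so far by its length $\dist[u,v]$, its second vertex $p[u,v]$ and its last but one vertex $q[u,v]$. At the start this path is the edge $u\to v$. We also set $\dist[u,u]=0$. Lists $L[b,c]$ and $R[b,c]$, initially empty, collect the elements of $L(b,c)$ and $R(b,c)$. All pairs $(u,v)$ with $u\ne v$ are placed in a queue $Q$, with keys $\dist[u,v]$, and the following step is repeated until $Q$ is empty.

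\begin{quote}
Extract a pair $(u,v)$ from $Q$, and let $u'=p[u,v]$ and $v'=q[u,v]$.\\
Add $u$ to $L[u',v]$, and call $\examine(u,u',v,w)$ for each $w\in R[u',v]$.\\
Add $v$ to $R[u,v']$, and call $\examine(w,u,v',v)$ for each $w\in L[u,v']$.
\end{quote}

The call $\examine(a,b,c,d)$ tries the path $a\to b\SP c\to d$. If $W(a,b)+\dist[b,d]<\dist[a,d]$, it lowers $\dist[a,d]$ to the left-hand side and sets $p[a,d]=b$ and $q[a,d]=c$.

Following an idea of Dinic \cite{Dinic78}, we do not insist on extracting a pair of minimum key. Call the extraction of $(u,v)$ \emph{admissible} if $\dist[u,v]<\dist[x,y]+\delta$ for every $(x,y)\in Q$.

\begin{theorem}[\cite{DeIt04,DeIt06,PSSZ}]\label{T-alg}
Suppose that all extractions are admissible. Then, from the moment $(u,v)$ is extracted, the path recorded for it is $u\SP v$. The algorithm performs $n(n-1)$ insertions and extractions, at most $|\LSP|$ key decreases, and $O(n^2+|\LSP|)$ other steps.
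\end{theorem}

\begin{proof}
We use induction on the extractions. Assume that every pair extracted so far had its shortest path recorded. Then $L[b,c]$ holds those $a\in L(b,c)$ for which $(a,c)$ has been extracted, and $R[b,c]$ holds those $d\in R(b,c)$ for which $(b,d)$ has been extracted. So the paths examined so far are exactly the LSPs $a\to b\SP c\to d$ for which both $(a,c)$ and $(b,d)$ have been extracted, and each was examined once. In particular, every record describes an actual path, and a recorded shortest path is never replaced.

Let $(u,v)$ be the next pair to be extracted, and let $x\SP y$ be a minimal subpath of $u\SP v$ with $(x,y)\in Q$. Either $x\SP y$ is an edge, and was recorded at the start, or by minimality it has been examined. In both cases it is the path recorded for $(x,y)$. If it were a proper subpath, we would have
\[ \dist[x,y]+\delta \;=\; D(x,y)+\delta \;\le\; D(u,v) \;\le\; \dist[u,v], \]
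contrary to admissibility. Thus $(x,y)=(u,v)$, which completes the induction. The operation counts follow since each LSP is examined at most once.
\end{proof}

\section{Distances and shortest path trees}\label{S-dist}

We need only a very rough bound on distances. Put
\[ \rho=n^{-1/3}\le\tfrac12 \qquad\text{and}\qquad K=2n^{2/3}. \]
Let $\G$ be the event that all distances are at most $\rho$, and that no vertex has more than $K$ outgoing edges of weight at most $\rho$.

\begin{lemma}\label{L-good}
$\Pr[\G]\ge 1-\exp(-\Omega(n^{1/3}))$.
\end{lemma}

\begin{proof}
The $n-2$ two-edge paths from $u$ to $v$ are edge-disjoint, and each has length at most $\rho$ with probability $\rho^2/2$. Hence $\Pr[D(u,v)>\rho]\le\exp(-(n-2)\rho^2/2)$. The number $B$ of edges of weight at most $\rho$ leaving a given vertex satisfies $\Exp[2^B]=(1+\rho)^{n-1}\le\exp(n^{2/3})$, so $\Pr[B>K]\le(\ee/4)^{n^{2/3}}$ by Markov's inequality. Now take a union bound over all pairs and all vertices.
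\end{proof}

Fix a source $s$. List the vertices as $v_1=s,v_2,\ldots,v_n$ by increasing distance from $s$, and let $D_k=D(s,v_k)$. The shortest paths from $s$ to $v_1,\ldots,v_k$ form a tree $T_k$ on these $k$ vertices, rooted at $s$, and $T_{k+1}$ is $T_k$ with a new leaf $v_{k+1}$. Let $\F_k$ be the $\sigma$-field generated by $v_1,\ldots,v_k$ and the weights of the edges among them. These $\sigma$-fields increase with $k$, and $\F_k$ determines $T_k$ and $D_1,\ldots,D_k$.

With exponential weights, the parent of $v_{k+1}$ would be uniform in $T_k$. With uniform weights we lose at most a factor of $2$.

\begin{lemma}\label{L-parent}
For $1\le i\le k<n$,
\[ P_i \;:=\; \Pr\bigl[\,v_i \text{ is the parent of } v_{k+1} \text{ and } D_{k+1}\le\tfrac12 \;\big|\; \F_k\bigr] \;\le\; \frac2k\,. \]
\end{lemma}

\begin{proof}
Fix a set $U$ of distinct vertices $u_1=s,u_2,\ldots,u_k$, and reveal the weights of the edges inside $U$. Let $\ell_i$ be the distance from $s$ to $u_i$ using only these edges. For $w\notin U$ let $t_{iw}=\ell_i+W(u_i,w)$. Then $(v_1,\ldots,v_k)=(u_1,\ldots,u_k)$ if and only if
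\[ \ell_1<\cdots<\ell_k \qquad\text{and}\qquad t_{iw}>\ell_k \quad\text{for all } i\le k \text{ and } w\notin U. \]
Indeed, the second condition says that every path from $s$ that leaves $U$ is longer than $\ell_k$. When both conditions hold, $\ell_i=D_i$.

The second condition restricts each edge leaving $U$ separately. Given $\F_k$, the variables $t_{iw}$ are therefore independent, and $t_{iw}$ is uniform on $(D_k,D_i+1)$. As in Dijkstra's algorithm, the smallest $t_{iw}$ equals $D_{k+1}$, and its indices identify the new vertex $w$ and its parent $v_i$.

If $D_k\ge\frac12$, then $P_i=0$. Otherwise, for $D_k<t\le\frac12$, the conditional density of $t_{iw}$ at $t$ equals $\Pr[t_{iw}>t\mid\F_k]/(1+D_i-t)$. Writing $S(t)$ for the conditional probability that all the variables exceed $t$, and summing over the $n-k$ choices of $w$, we get
\[ P_i \;=\; (n-k)\int_{D_k}^{1/2}\frac{S(t)}{1+D_i-t}\,dt\,. \]
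The denominator lies in $[\frac12,1]$, and nothing else depends on $i$. So $P_i\le 2P_j$ for all $j\le k$, and $kP_i\le 2\sum_j P_j\le 2$.
\end{proof}

\section{The number of locally shortest paths}\label{S-LSP}

The set $R(s,c)$ is precisely the set of children of $c$ in the tree of shortest paths from $s$. Likewise, $L(b,s)$ is the set of children of $b$ in the tree of shortest paths from $s$ in the reversed graph. Let
\[ Z_s=\sum_{c\in V}|R(s,c)|^2 \qquad\text{and}\qquad Z'_s=\sum_{b\in V}|L(b,s)|^2 . \]
Reversing all edges preserves the distribution of the weights, so $Z_s$ and $Z'_s$ have the same distribution.

\begin{lemma}\label{L-squares}
$\displaystyle |\LSP| \;<\; n^2+\frac12\sum_{s\in V}(Z_s+Z'_s)$.
\end{lemma}

\begin{proof}
By definition,
\[ |\LSP|-n(n-1) \;=\; \sum_{b,c}|L(b,c)|\,|R(b,c)| \;\le\; \frac12\sum_{b,c}\bigl(|L(b,c)|^2+|R(b,c)|^2\bigr). \]
Group the terms $|L(b,c)|^2$ by $c$, and the terms $|R(b,c)|^2$ by $b$.
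\end{proof}

\begin{lemma}\label{L-tree}
For every $s\in V$ we have $\Pr[Z_s>11n]\le\exp(-\Omega(n^{1/3}))$.
\end{lemma}

\begin{proof}
For $1\le k<n$, let $X_k$ be the number of children that the parent of $v_{k+1}$ has in $T_k$. Attaching $v_{k+1}$ replaces the square $X_k^2$ by $(X_k+1)^2$, so
\[ Z_s \;=\; \sum_{k=1}^{n-1}(2X_k+1). \]
Let $Y_k=X_k$ if $D_{k+1}\le\frac12$ and $X_k\le K$, and let $Y_k=0$ otherwise. Then $Y_k$ is determined by $\F_{k+1}$. The vertices of $T_k$ have $k-1$ children altogether, so Lemma~\ref{L-parent} gives
\[ \Exp[Y_k\mid\F_k] \;\le\; \frac2k\,(k-1) \;<\; 2 . \]
Since $\ee^x\le1+2x$ on $[0,1]$, it follows that $\Exp[\ee^{Y_k/K}\mid\F_k]\le1+4/K\le\ee^{4/K}$. Applying this for $k=n-1,\ldots,1$ in turn, we get $\Exp[\exp(\sum_kY_k/K)]\le\ee^{4n/K}$. By Markov's inequality,
\[ \Pr\Bigl[\sum_kY_k>5n\Bigr] \;\le\; \ee^{-n/K} \;=\; \exp(-n^{1/3}/2). \]
On the event $\G$, all distances are at most $\rho\le\frac12$. So all tree edges have weight at most $\rho$, no vertex has more than $K$ children, and $X_k=Y_k$ for every $k$. Thus $Z_s\le n+2\cdot5n$ unless $\sum_kY_k>5n$ or $\G$ fails. Lemma~\ref{L-good} finishes the proof.
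\end{proof}

\begin{theorem}\label{T-LSP}
$\Pr[\,|\LSP|\ge12n^2\,]\le\exp(-\Omega(n^{1/3}))$, and $\Exp[\,|\LSP|\,]=O(n^2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L-tree} and a union bound, all $2n$ variables $Z_s$ and $Z'_s$ are at most $11n$, except with probability $\exp(-\Omega(n^{1/3}))$. When they are, Lemma~\ref{L-squares} gives $|\LSP|<12n^2$. The bound on the expectation follows because $|\LSP|\le n^2+n^4$ always.
\end{proof}

\section{An implementation in $O(n^2)$ time}\label{S-heap}

We implement $Q$ as in \cite{PSSZ}, with buckets in the style of Dial \cite{Dial69}. Compute $\delta$, let $N=n^2$, and create doubly linked lists $B_1,\ldots,B_N$. A pair $(u,v)\in Q$ is kept in $B_i$, where $i=\min\{\lfloor\dist[u,v]/\delta\rfloor,N\}$. Insertions and key decreases take constant time.

For $i=1,\ldots,N-1$ in turn, we extract the pairs of $B_i$ in any order. Every path examined in the step that extracts $(u,v)$ is $u\SP v$ with one more edge, so its length is at least $\dist[u,v]+\delta$. A pair whose key is decreased therefore lands in a bucket later than $B_i$. Hence the earlier buckets stay empty, and each extraction is admissible.

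If pairs remain in $B_N$ after this, we say that the queue \emph{overflows}. We then move them to a Fibonacci heap, and from then on extract pairs of minimum key, which is also admissible. In a Fibonacci heap of at most $m$ items, insertions and key decreases take $O(1)$ amortized time, and extracting the minimum takes $O(\log m)$ amortized time (Fredman and Tarjan \cite{FrTa87}).

\begin{theorem}\label{T-main}
On the complete directed graph with independent edge weights uniform on $[0,1]$, algorithm \apsp\ with this bucket-based queue finds all shortest paths in $O(n^2)$ expected time. Moreover, for some constant $C$, its running time is at most $Cn^2$ with probability $1-O(n^{-1/3})$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T-alg}, the output is correct and the running time is $O(n^2+|\LSP|)$, plus $O(n^2\log n)$ if the queue overflows.

In an overflow, the first pair $(u,v)$ taken from the heap has $D(u,v)=\dist[u,v]\ge n^2\delta$. So either $\G$ fails or $\delta\le\rho/n^2$. The latter has probability at most $\rho$, by a union bound over the edges. By Lemma~\ref{L-good}, an overflow thus has probability $O(n^{-1/3})$, and adds only $O(n^{5/3}\log n)$ to the expected time. Both claims now follow from Theorem~\ref{T-LSP}.
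\end{proof}

The implementation in \cite{PSSZ} also uses a Fibonacci heap from the outset if $\delta<n^{-5/2}$. This happens with probability at most $n^{-1/2}$, so Theorem~\ref{T-main} holds with or without that test.

\section{Concluding remarks}\label{S-concl}

The same proof covers the complete \emph{undirected} graph, where $W(u,v)=W(v,u)$. We used independence only for the two-edge paths between two given vertices, for the edges leaving one vertex, and for the edges leaving a set $U$, which had to be independent of one another and of the edges inside $U$. All of this remains true in the undirected case.

The term $n^{-1/3}$ in Theorem~\ref{T-main} comes only from the overflow of the queue. The number of queue operations is $O(n^2)$ with the far higher probability given by Theorem~\ref{T-LSP}.

We have not tried to optimize the constant $12$. Experiments reported in \cite{PSSZ} suggest that $\Exp[\,|\LSP|\,]$ is close to $(1+\pi^2/6)n^2$. Lemma~\ref{L-squares} discards the joint behavior of $|L(b,c)|$ and $|R(b,c)|$, on which the exact constant depends. We have also not considered the separate result of \cite{PSSZ} on random edge updates.

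\end{document}
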